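\documentclass[10pt]{article}
\usepackage{geometry,amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\CC{\mathcal C}
\def\A{\mathcal A}
\def\D{\mathscr D}
\def\E{\mathscr E}
\def\N{\mathcal N}
\def\OO{\mathcal O}
\def\bt{\mathbf t}
\def\bs{\mathbf s}
\def\pa{\partial}
\def\wt{\widetilde}
\def\wh{\widehat}
\def\la{\langle}
\def\ra{\rangle}
\def\e{\mathrm e}
\def\dd{\mathrm d}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\low}{low}
\def\Proof{\noindent{\bf Proof.} }
\def\QED{\hfill$\blacksquare$\par\medskip}

\begin{document}
\begin{center}
{\Large\bf Moment determinants on algebraic curves and\\[3pt] higher rank solutions of the 2--Toda hierarchy}
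\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Bertola attached a sequence of moment determinants to a measure on a compact Riemann surface and showed that they give KP tau functions. We determine which solutions this construction produces. Extended to singular curves and to sheaves of any rank, it solves the standard 2--Toda hierarchy. Conversely, a non-terminating semi-infinite solution has this form if and only if $\tau_1/\tau_0$ satisfies one first order linear equation with constant coefficients. The curve can be recovered from the solution.

We then show that the construction captures the one-point commuting difference operators of Krichever and Novikov, in every rank and genus. On any prescribed half-line their coefficients are given by moment determinants on the spectral curve. The same determinants give the associated 2--Toda solution to any prescribed order in the times. In rank two on a smooth curve, two non-special divisors and one scalar measure suffice, and the Pad\'e denominators and numerators are common eigenfunctions.
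\end{abstract}

\tableofcontents

\section{Introduction}
By Favard's theorem, every recurrence
\[
xP_n=P_{n+1}+b_nP_n+c_nP_{n-1},\qquad P_0=1,\quad P_{-1}=0,\quad c_n\neq0,
\]
belongs to the orthogonal polynomials of a moment functional. Its coefficients are therefore ratios of determinants. For instance $c_n=\Delta_{n+1}\Delta_{n-1}/\Delta_n^2$, where $\Delta_n$ is the Hankel determinant of the moments. Multiplying the functional by $\exp\sum t_jx^j$ turns the $\Delta_n$ into tau functions, and one obtains the general formal solution of the semi-infinite Toda lattice.

Bertola \cite{B} carried one direction of this correspondence to a Riemann surface of genus $g$. He replaced polynomials by sections of a line bundle, with a pole at a marked point. He proved that the moment determinants, multiplied by theta functions, are KP tau functions in each of two sets of times \cite[Thm.~3.7]{B}, and stated a modified 2--Toda identity for them \cite[Cor.~3.10]{B}. Later work treats asymptotics in genus one \cite{B2}, matrix orthogonal polynomials \cite{B3} and integrable kernels \cite{BR}. Recurrence relations in genus one appear in \cite{AMF,DL}. Desiraju and Lahiry \cite{DL} also prove a Favard theorem in genus one, for symmetric recurrences with prescribed initial conditions. We know of no converse to Bertola's theorem.

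A second problem comes from commuting difference operators. Krichever and Novikov \cite{KN} found commutative rings of rank at least two whose spectral curve has a single point at infinity, together with the corresponding solutions of the 2--Toda lattice. They describe these rings through a nonlinear recursion for Tyurin parameters, and give explicit coefficients in rank two and genus one. Mauleshova and Mironov \cite{MM} constructed special families of rank two on hyperelliptic curves. To our knowledge no formula was available for the general ring in higher genus.

We show that moment determinants provide such a formula.

\paragraph{Description of results.}
Our data are a projective integral curve $\CC$ with a smooth point $\infty$, two torsion-free sheaves of ranks $k$ and $l$, and a moment functional pairing their sections (Def.~\ref{defdatum}). In \cite{B} the curve is smooth, $k=l=1$ and the two sheaves coincide. All functions of the times are formal power series.
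\begin{itemize}
\item With the right normalization the determinants satisfy the standard 2--Toda hierarchy (Thm.~\ref{thmToda}). This contains the KP property proved in \cite{B}.
\item A non-terminating semi-infinite solution comes from a curve if and only if $\tau_1/\tau_0$ is an eigenfunction of a non-zero constant vector field (Thm.~\ref{thmconverse}). The orders of these vector fields give $k$, $l$ and the genus.
\item Every one-point Krichever--Novikov ring (Def.~\ref{defKN}) is given by moment determinants on any prescribed half-line. So is its 2--Toda evolution, to any prescribed order (Thm.~\ref{thmKN}). The rank and genus are arbitrary, the curve may be singular, and no genericity or stability is assumed.
\item In rank two on a smooth curve, the data can be taken to be those of \cite{B}, with two divisors and two formal coordinates in place of one. The Pad\'e approximants then give two independent common eigenfunctions (Prop.~\ref{propPade}).
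\end{itemize}

The main results are Theorems \ref{thmconverse} and \ref{thmKN}. Theorem \ref{thmToda} is a version of the classical double Wronskian solution of the semi-infinite lattice \cite{HOS,KMMOZ,AvM}, which we prove in the generality we need. The passage from a stabilizer algebra to a curve follows \cite{SW,Mu}, and the two formal expansions used in Section \ref{secKN} go back to \cite{KN}. The new step there is to pass from an operator on $\Z$ to a moment problem. Simply truncating the matrices would in general destroy commutativity, so we divide by a submodule instead.

\section{Moment data on a curve}
Let $H=\C((z^{-1}))$. The degree of a series is the highest power of $z$ in it, and $\res$ is the coefficient of $z^{-1}$. For a subspace $W$ we write $W_{<n}$ for its elements of degree less than $n$. The times are $\bt=(t_1,t_2,\dots)$ and $\bs=(s_1,s_2,\dots)$, and $t_j,s_j$ have \emph{weight} $j$. We put
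\[
\xi(z;\bt)=\sum_{j\ge1}t_jz^j,\qquad [z^{-1}]=\Big(\frac1z,\frac1{2z^2},\frac1{3z^3},\dots\Big),\qquad \pa=\pa_{t_1}.
\]
The space $W[[\bt]]$ consists of the series whose Taylor coefficients lie in $W$. Primes never denote derivatives.

\subsection{Biorthogonal sections}
\begin{definition}
A subspace $W\subset H$ is a \emph{Sato space} if $\dim W_{<m}=m$ for all large $m$. An integer $n\geq0$ is \emph{stable} for $W$ if this holds for all $m\ge n$. We call $W$ \emph{regular} if $0$ is stable.
\end{definition}
The regular spaces form the big cell of the Sato Grassmannian. A Sato space is regular exactly when the degrees of its elements fill a half-line of integers.

Choose a monic basis $w_0,w_1,\dots$ of $W$ with increasing degrees. Then $H=W\oplus H_W$, where $H_W$ consists of the series containing none of the powers $z^{\deg w_i}$. Solving weight by weight, we find unique series
\[
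\zeta_i(\bt)\in W[[\bt]],\qquad \e^{-\xi(z;\bt)}\zeta_i(\bt)\in w_i+H_W[[\bt]].
\]
If $n$ is stable, then $H_{<n}=W_{<n}\oplus H_W$ and $\deg w_i=i$ for $i\ge n$.

\begin{lemma}\label{lemspan}
Let $n$ be stable, $\phi\in W[[\bt]]$ and $\e^{-\xi}\phi=\OO(z^{n-1})$. Then $\phi$ is a $\C[[\bt]]$-linear combination of $\zeta_0,\dots,\zeta_{n-1}$. The same holds with additional formal parameters, and modulo terms of weight greater than a given $N$.
\end{lemma}
\Proof After subtracting such a combination we may assume $\e^{-\xi}\phi\in H_W[[\bt]]$. The part of $\phi$ of lowest weight then has its coefficients in $W\cap H_W=0$. \QED

Let $W,W'$ be Sato spaces with a bilinear pairing $\la\,,\ra:W\times W'\to\C$. Set
\begin{equation}\label{Delta}
\mu_{ij}=\la\zeta_i(\bt),\zeta'_j(\bs)\ra,\qquad \Delta_n(\bt,\bs)=\det[\mu_{ij}]_{i,j=0}^{n-1},\qquad\Delta_0=1 .
\end{equation}
We call $n$ \emph{normal} if it is stable for both spaces and $\Delta_n(0,0)\ne0$. For normal $n$ define
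\begin{equation}\label{PQ}
P_n=\frac1{\Delta_n}\det\big[\mu_{i0},\dots,\mu_{i,n-1},\zeta_i\big]_{i=0}^n,\qquad
Q_n=\frac1{\Delta_n}\det\big[\mu_{0j},\dots,\mu_{n-1,j},\zeta'_j\big]_{j=0}^n .
\end{equation}
Thus $P_n$ is the only combination $\zeta_n+\sum_{i<n}c_i\zeta_i$ orthogonal to $\zeta'_0,\dots,\zeta'_{n-1}$, and symmetrically for $Q_n$. Moreover
\begin{equation}\label{norm}
\la P_n,Q_n\ra=\la P_n,\zeta'_n\ra=\Delta_{n+1}/\Delta_n .
\end{equation}

\subsection{Data on a curve and their recurrences}
A \emph{pointed curve} $(\CC,\infty)$ is a projective integral curve over $\C$ with a smooth point. Let $\A$ be the ring of functions regular on $\CC\setminus\{\infty\}$, and let $d(a)$ be the order of the pole of $a$ at $\infty$. On $\A\setminus\{0\}$ the function $d$ takes all non-negative values except $g$ of them, where $g$ is the arithmetic genus.

\begin{definition}\label{defdatum}
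Let $k,l\ge1$. A \emph{moment datum of type $(k,l)$} on $(\CC,\infty)$ consists of Sato spaces $W,W'$, a pairing between them, and algebra embeddings $\iota,\iota':\A\to H$ such that, for $0\neq a\in\A$,
\begin{gather*}
\deg\iota(a)=k\,d(a),\qquad \deg\iota'(a)=l\,d(a),\qquad \iota(a)W\subset W,\qquad \iota'(a)W'\subset W',\\
\la\iota(a)\phi,\phi'\ra=\la\phi,\iota'(a)\phi'\ra .
\end{gather*}
The datum is \emph{regular} if $W$ and $W'$ are regular.
\end{definition}
We write $a\phi$ for $\iota(a)\phi$. The modules $W,W'$ are the sections over $\CC\setminus\{\infty\}$ of torsion-free sheaves of ranks $k,l$ (see \cite{Mu}). The pairing is an arbitrary linear functional on $W\otimes_\A W'$.

The next proposition relates this definition to \cite{B}. For an effective divisor $\D$ away from $\infty$, let $W_\D$ be the space of rational functions whose poles outside $\infty$ are bounded by $\D$.

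\begin{proposition}\label{propsmooth}
On a smooth curve of genus $g$, the regular data of type $(1,1)$ are exactly the following:
\[
W=w_0W_\D,\qquad W'=w_0'W_{\D'},\qquad \la w_0\phi,w_0'\phi'\ra=\int_\gamma\phi\,\phi'\,\dd\mu .
\]
Here $\D,\D'$ are non-special of degree $g$, the spaces $W_\D,W_{\D'}$ are expanded in two formal coordinates at $\infty$, and $w_0,w_0'$ are series $1+\OO(z^{-1})$. The contour $\gamma$ is a short arc ending at $\infty$, and $\dd\mu$ is a smooth complex measure vanishing to infinite order at its ends.
\end{proposition}
The proof is in Section \ref{appsmooth}. The factors $w_0,w_0'$ do not affect $\Delta_n$.

\begin{proposition}\label{proprec}
Take a datum of type $(k,l)$ for which all $n\ge n_*$ are normal, and put $\bt=\bs=0$. For $0\ne a\in\A$ and $n\ge n_*+l\,d(a)$,
\begin{equation}\label{Y}
aP_n=\sum_{m=n-l\,d(a)}^{n+k\,d(a)}Y^a_{nm}P_m,\qquad Y^a_{nm}=\frac{\Delta_m}{\Delta_{m+1}}\la aP_n,Q_m\ra .
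\end{equation}
The two extreme coefficients are non-zero. The operators $Y^a$ commute in all rows where their products are defined.
\end{proposition}
\Proof Put $r=n-l\,d(a)$. The element $aP_n$ has degree $n+k\,d(a)$, and it is orthogonal to $W'_{<r}$ because $aW'_{<r}\subset W'_{<n}$. Subtracting multiples of the $P_m$ with $m\ge r$ leaves an element of $W_{<r}$ orthogonal to $W'_{<r}$. It vanishes since $r$ is normal. Pairing with $Q_m$ gives the coefficients. The highest one is non-zero by degree, and the lowest one is non-zero because $\deg aQ_r=n$. Commutativity follows from $abP_n=baP_n$. \QED

\section{Tau functions and their characterization}
For regular $W$ the series $\psi=\zeta_0=\e^{\xi}(1+\OO(z^{-1}))$ is the Baker--Akhiezer function. By Lemma \ref{lemspan} the sequences $(\pa^i\psi)$ and $(\zeta_i)$ differ by a unipotent triangular matrix. In particular the Taylor coefficients of $\psi$ span $W$. The lemma also gives
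\begin{equation}\label{Bj}
\pa_{t_j}\psi=B_j\psi,
\end{equation}
where $B_j=\pa^j+\dots$ is a differential operator with coefficients in $\C[[\bt]]$. We use three standard facts of Sato theory \cite{DJKM,SW}.
\begin{enumerate}
\item[(S1)] There is a unique $\tau_W\in\C[[\bt]]$ with $\tau_W(0)=1$ and $\psi=\e^{\xi}\tau_W(\bt-[z^{-1}])/\tau_W(\bt)$. A series invariant under $\bt\mapsto\bt-[z^{-1}]$ is constant.
\item[(S2)] A series $\phi\in H$ lies in $W$ if and only if $\res\phi\,\e^{-\xi}\tau_W(\bt+[z^{-1}])$ vanishes identically.
\item[(S3)] If $\tau(0)=1$ and $\res\tau(\bt-[z^{-1}])\tau(\wt\bt+[z^{-1}])\e^{\xi(z;\bt-\wt\bt)}=0$, then $\tau=\tau_W$ for a unique regular $W$.
\end{enumerate}
The \emph{tau functions} of a pairing between regular spaces are $\tau_n=0$ for $n<0$ and
\begin{equation}\label{tau}
\tau_n=\tau_W(\bt)\tau_{W'}(\bs)\Delta_n=\tau_W(\bt)\tau_{W'}(\bs)\det\big[\pa_{t_1}^i\pa_{s_1}^jh\big]_{i,j=0}^{n-1},\qquad h=\la\psi(\bt),\psi'(\bs)\ra,
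\end{equation}
for $n\ge0$. Their shifts are computed by the following form of the Darboux--Crum formula.

\begin{proposition}\label{propshift}
Let $W$ be regular and let $\ell_0,\dots,\ell_{n-1}$ be linear maps from $W$ to a commutative $\C$-algebra. Put $q_j=\ell_j(\psi)$ and $T=\tau_W\det[\pa^iq_j]_{i,j=0}^{n-1}$. Then
\begin{equation}\label{shiftminus}
z^n\e^{\xi}\,T(\bt-[z^{-1}])=\tau_W\det\big[\pa^iq_0,\dots,\pa^iq_{n-1},\pa^i\psi\big]_{i=0}^n .
\end{equation}
For $n\ge1$ and $\phi\in W$,
\begin{equation}\label{shiftplus}
\res\,\phi\, z^{-n}\e^{-\xi}\,T(\bt+[z^{-1}])=\tau_W\det\big[q_j,\pa q_j,\dots,\pa^{n-2}q_j,\ell_j(\phi)\big]_{j=0}^{n-1}.
\end{equation}
\end{proposition}
The proof is in Section \ref{appshift}.

\subsection{The 2--Toda hierarchy}
The bilinear identities of the 2--Toda hierarchy \cite{UT}, with $-\bs$ as the second set of times, are
\begin{multline}\label{toda}
\res\ \tau_n(\bt-[z^{-1}],\bs)\,\tau_{m+1}(\wt\bt+[z^{-1}],\wt\bs)\,\e^{\xi(z;\bt-\wt\bt)}z^{n-m-1}\\
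=\res\ \tau_{n+1}(\bt,\bs+[z^{-1}])\,\tau_m(\wt\bt,\wt\bs-[z^{-1}])\,\e^{\xi(z;\wt\bs-\bs)}z^{m-n-1},\qquad n,m\in\Z .
\end{multline}
The system is symmetric in the two sets of times. For $m=n-1$ and $\wt\bs=\bs$ it is the KP hierarchy in $\bt$.

\begin{definition}
A \emph{semi-infinite solution} is a solution of \eqref{toda} in $\C[[\bt,\bs]]$ with $\tau_0(0,0)=1$ and $\tau_n=0$ for $n<0$. It is \emph{non-terminating} if no $\tau_n$ with $n\ge0$ vanishes identically.
\end{definition}

\begin{theorem}\label{thmToda}
{\bf [1]} For any pairing between regular spaces, \eqref{tau} is a semi-infinite solution.\\
{\bf [2]} Every non-terminating semi-infinite solution has the form \eqref{tau}, for unique $W$, $W'$ and $\la\,,\ra$.
\end{theorem}
\Proof {\bf [1]} Let $\wh P_n,\wh Q_n$ be $\tau_0$ times the two determinants in \eqref{PQ}, without the denominators. They are defined for all $n\geq0$. Apply Proposition \ref{propshift} with $\ell_j=\la\,\cdot\,,\pa_{s_1}^j\psi'\ra$. For $n,m\ge0$ and $\phi\in W$ it gives
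\[
z^n\e^{\xi(z;\bt)}\tau_n(\bt-[z^{-1}],\bs)=\wh P_n(\bt,\bs),\qquad
\res\,\phi\,z^{-m-1}\e^{-\xi(z;\wt\bt)}\tau_{m+1}(\wt\bt+[z^{-1}],\wt\bs)=\la\phi,\wh Q_m(\wt\bt,\wt\bs)\ra .
\]
So the left side of \eqref{toda} is $\la\wh P_n(\bt,\bs),\wh Q_m(\wt\bt,\wt\bs)\ra$. Exchanging $W$ and $W'$ gives the same value for the right side. If $m=-1$, the right side is zero and the left side vanishes by (S2). The case $n=-1$ is symmetric. If $n$ or $m$ is less than $-1$, both sides are zero.

{\bf [2]} Take $n=0$ and $m=-1$, so that the right side of \eqref{toda} vanishes. With $\bs=\wt\bs=0$, (S3) gives $\tau_0(\bt,0)=\tau_W$. With only $\wt\bs=0$, (S2) and Lemma \ref{lemspan} give $\e^{\xi}\tau_0(\bt-[z^{-1}],\bs)/\tau_0(\bt,\bs)=\psi$. By (S1), $\tau_0/\tau_W$ is independent of $\bt$. By symmetry $\tau_0=\tau_W(\bt)\tau_{W'}(\bs)$.

Put $h=\tau_1/\tau_0$. The identity \eqref{toda} with $n=m=0$, $\wt\bt=0$, $\wt\bs=\bs$ reads
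\[
h(\bt,\bs)=\res\ \psi(\bt)\,\frac{\tau_1([z^{-1}],\bs)}{z\,\tau_0(0,\bs)} .
\]
Write $\psi=\sum\psi_\alpha\bt^\alpha$, $\psi'=\sum\psi'_\beta\bs^\beta$ and $h=\sum h_{\alpha\beta}\bt^\alpha\bs^\beta$. The last formula shows that, for fixed $\beta$, the $h_{\alpha\beta}$ satisfy every linear relation satisfied by the $\psi_\alpha$. The symmetric statement holds for fixed $\alpha$. Hence $\la\psi_\alpha,\psi'_\beta\ra=h_{\alpha\beta}$ defines a pairing, and it is the only one with $h=\la\psi,\psi'\ra$.

The tau functions of this pairing agree with the given ones for $n=0,1$. Now set $m=n-1$ and $\wt\bt=\bt$ in \eqref{toda}, and differentiate in $\wt s_1$ at $\wt\bs=\bs$:
\[
\tau_n\,\pa_{t_1}\pa_{s_1}\tau_n-\pa_{t_1}\tau_n\,\pa_{s_1}\tau_n=\tau_{n+1}\tau_{n-1}.
\]
Since $\C[[\bt,\bs]]$ is a domain, the two sequences agree by induction. \QED

\begin{remark}\rm
Take $W=W'=W_\D$ and the pairing given by a measure. Krichever's theta-functional tau function equals $\tau_W$ up to a constant and the exponential of a linear form. Such a factor does not depend on $n$ and cancels in \eqref{toda}. Up to these factors, the function of \cite[Def.~3.5]{B} is $\e^{nA(\bt)+nA(\bs)}\tau_n$, where $A$ is a linear form. Thus the standard hierarchy holds once $\e^{nA(\bt)+nA(\bs)}$ is dropped. If it is kept, the KP property survives, but the left residue in \eqref{toda} acquires the weight $\e^{(n-m-1)A([z^{-1}])}$, and the right one a similar weight. These weights do not appear in \cite[Cor.~3.10]{B}, and we do not use that corollary.
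\end{remark}

\subsection{Which solutions come from a curve}
Consider vector fields with finitely many non-zero constant coefficients,
\[
\delta=\delta_\bt-\delta_\bs,\qquad \delta_\bt=\sum_{j\ge1}\alpha_j\pa_{t_j},\qquad\delta_\bs=\sum_{j\ge1}\beta_j\pa_{s_j}.
\]
The $\bt$-order of $\delta$ is the largest $j$ with $\alpha_j\ne0$, and the $\bs$-order is defined likewise. We call $\delta$ \emph{stationary} for a semi-infinite solution if
\begin{equation}\label{stat}
\delta(\tau_1/\tau_0)=c\,\tau_1/\tau_0\qquad\text{for some }c\in\C .
\end{equation}
For $f,f'\in H$ let $\delta[f,f']$ be the field whose $\alpha_j,\beta_j$ are the coefficients of $z^j$ in $f,f'$.

\begin{theorem}\label{thmconverse}
Let $(\tau_n)$ be a non-terminating semi-infinite solution.\\
{\bf [1]} It comes from a regular moment datum on a pointed curve if and only if it has a non-zero stationary field.\\
{\bf [2]} In that case there is such a datum whose fields $\delta[\iota(a),\iota'(a)]$, $a\in\A$, are all the stationary fields. Its type $(k,l)$ is given by the greatest common divisors of their $\bt$-orders and of their $\bs$-orders. The arithmetic genus of its curve is the number of positive multiples of $k$ that are not $\bt$-orders.\\
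{\bf [3]} If $(\tau_n)$ comes from a regular datum of type $(1,1)$ on a smooth pointed curve, then the construction in {\rm[2]} returns that pointed curve.
\end{theorem}
\Proof Let $W,W',\la\,,\ra$ be given by Theorem \ref{thmToda}, so that $h=\tau_1/\tau_0=\la\psi,\psi'\ra$. Consider the commutative algebra
\[
\mathcal R=\big\{(f,f')\in H\times H:\ fW\subset W,\ f'W'\subset W',\ \la f\phi,\phi'\ra=\la\phi,f'\phi'\ra\text{ for all }\phi,\phi'\big\}.
\]

\emph{Step 1: elements of $\mathcal R$ give stationary fields.} Let $(f,f')\in\mathcal R$ have constant terms $\alpha_0,\beta_0$, and put $\delta=\delta[f,f']$. The series $(f-\alpha_0-\delta_\bt)\psi$ lies in $W[[\bt]]$ and is $\e^\xi\OO(z^{-1})$. It vanishes by Lemma \ref{lemspan}. The same holds for $\psi'$, so $\delta h=(\beta_0-\alpha_0)h$. Applied to a non-constant $a\in\A$, this proves the ``only if'' part of [1].

\emph{Step 2: every stationary field arises in this way.} Suppose $\delta_\bt h=(\delta_\bs+c)h$. By \eqref{Bj}, $\pa_{t_j}-B_j$ annihilates $h$. It commutes with $\delta_\bs+c$, so it also annihilates $\delta_\bt h$. Applying $\delta_\bt$ to $(\pa_{t_j}-B_j)h=0$ therefore gives
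\[
(\delta_\bt B_j)\,h=0,
\]
where $\delta_\bt$ acts on the coefficients of $B_j$. The operator $\delta_\bt B_j$ then annihilates every $\pa_{s_1}^ih$. If it were non-zero, of order $r$, the rows of the determinant for $\tau_{r+1}$ in \eqref{tau} would be dependent. The solution does not terminate, so $\delta_\bt B_j=0$ for all $j$.

It follows that $\delta_\bt\psi$ solves \eqref{Bj}. Write $\delta_\bt\psi=f\psi$ with $f=\sum\alpha_jz^j+\OO(z^{-1})\in\C[[\bt]]((z^{-1}))$. Leibniz' rule gives
\begin{equation}\label{leib}
\pa_{t_j}f=\sum_{i=1}^j(\pa^if)\,\frac{B_j^{(i)}\psi}{\psi},\qquad B_j^{(i)}=\binom ji\pa^{j-i}+\text{lower order}.
\end{equation}
If $\pa f\ne0$, the right side has degree exactly $\deg\pa f+j-1$ in $z$, while the left side has degree at most $\deg f$. This is impossible for large $j$. So $\pa f=0$, and by \eqref{leib} $f$ does not depend on $\bt$.

Taking Taylor coefficients of $f\psi=\delta_\bt\psi$ gives $fW\subset W$. Symmetrically $(\delta_\bs+c)\psi'=f'\psi'$ with $f'W'\subset W'$. Equation \eqref{stat} becomes $\la f\psi,\psi'\ra=\la\psi,f'\psi'\ra$. Thus $(f,f')\in\mathcal R$ and $\delta=\delta[f,f']$.

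\emph{Step 3: the curve.} Both projections $\iota,\iota':\mathcal R\to H$ are injective. Indeed, suppose $(0,f')\in\mathcal R$ with $f'\ne0$. Then $f'W'$ has finite codimension in $W'$ and is orthogonal to $W$. The pairing has finite rank, and $\tau_n=0$ for large $n$, a contradiction. The other projection is symmetric.

The degrees in $W$ are bounded below, so a non-zero $f$ with $fW\subset W$ has $\deg f\ge0$. Subtracting the constant term shows that $\deg f=0$ only for constants. The same is true for $f'$.

Assume that there is a non-zero stationary field, so $\mathcal R\ne\C$. Let $k$ be the greatest common divisor of the numbers $\deg\iota(a)$, and put $d(a)=\deg\iota(a)/k$. Then $-d$ is a normalized discrete valuation of the fraction field $K$ of $\mathcal R$. Fix a non-constant $x\in\mathcal R$. In each residue class modulo $d(x)$ choose an element of $\mathcal R$ with minimal $d$. These elements form a basis of $\mathcal R$ over $\C[x]$. Hence $\mathcal R$ is finitely generated and $[K:\C(x)]=d(x)$.

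The pole of $x$ at the place $-d$ already has order $d(x)$, so $x$ has no other pole. Thus $\operatorname{Spec}\mathcal R$ is completed to a projective curve by one smooth point $\infty$. The valuation $-\deg\iota'$ also has a pole at $x$. It must be centred at $\infty$, so $\deg\iota'=l\,d$ with an integer $l\ge1$.

We have obtained a regular datum with $\A=\mathcal R$. Together with Steps 1 and 2 this proves [1] and [2], since the genus is the number of gaps of $d$.

\emph{Step 4: the smooth case.} Under the hypothesis of [3] we have $\A\subset\mathcal R$ and $W=w_0W_\D$. If $(f,f')\in\mathcal R$, then $f=f\cdot1\in W_\D$ is a rational function preserving the fractional ideal $W_\D$. Since $\A$ is integrally closed, $f\in\A$. So $\mathcal R=\A$. \QED

Among non-terminating solutions, those of Proposition \ref{propsmooth} are therefore exactly the ones for which $k=l=1$ and the recovered curve is smooth.

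\section{Commuting difference operators of higher rank}\label{secKN}
\begin{definition}\label{defKN}
A \emph{Krichever--Novikov ring of type $(k,l)$} on $(\CC,\infty)$, with $k,l\geq1$, is a unital algebra homomorphism $a\mapsto X^a$ from $\A$ to banded $\Z\times\Z$ matrices with the following property. For $a\ne0$, the entry $X^a_{nm}$ vanishes unless $-l\,d(a)\le m-n\le k\,d(a)$, and it is non-zero at both ends of this range for every $n$.
\end{definition}
For example, let $r,r'$ be coprime. Let $X_1,X_2$ be commuting operators whose extreme diagonals are nowhere zero and lie at $(kr,-lr)$ and $(kr',-lr')$. Suppose they satisfy a relation
\[
X_2^{r}=cX_1^{r'}+\sum_{ir+jr'<rr'}c_{ij}X_1^iX_2^j,\qquad c\ne0 .
\]
Then $\C[X_1,X_2]$ is such a ring, because the monomials $X_1^iX_2^j$ with $j<r$ span it and have distinct orders.

\paragraph{Completions.}
Make $M=\bigoplus_{n\in\Z}\C e_n$ an $\A$-module by $ae_n=\sum_mX^a_{nm}e_m$. For non-constant $x\in\A$, any $(k+l)d(x)$ consecutive vectors $e_n$ form a basis of $M$ over $\C[x]$, because the extreme diagonals of $X^x$ do not vanish. Hence $M$ is finitely generated and torsion-free of rank $k+l$. This number is the \emph{rank} of the ring. We use three further spaces:
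\begin{itemize}
\item $M_+$, the series $\sum c_ne_n$ with indices bounded above, where $\deg$ denotes the highest index;
\item $M_-$, the series with indices bounded below, where $\low$ denotes the lowest index;
\item $M^*$, the series $\sum c_ne_n^*$ in the dual basis with indices bounded above, where $\deg$ denotes the highest index. It is paired with $M_-$.
\end{itemize}
A non-zero $a\in\A$ acts bijectively on each of them (on $M^*$ by transposition). In the three cases,
\begin{equation}\label{degs}
\deg(ay)=\deg y+k\,d(a),\qquad \low(ay)=\low y-l\,d(a),\qquad \deg(a\eta)=\deg\eta+l\,d(a).
\end{equation}
The action therefore extends to the function field, and by continuity to its completion $K_\infty$ at $\infty$. The formulas \eqref{degs} remain valid. Any $k$ vectors of $M_+$ with consecutive degrees form a $K_\infty$-basis. The same holds for $l$ vectors in $M^*$, and for $l$ vectors in $M_-$ with consecutive lowest indices.

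A \emph{framing} is a pair of degree-preserving linear isomorphisms $J:M_+\to H$ and $J':M^*\to H$ under which each $a\in\A$ acts as multiplication by series $\iota(a)$ and $\iota'(a)$. Framings exist. Choose $x\in K_\infty$ with $d(x)=1$, so that $K_\infty=\C((x^{-1}))$, and put $J(x^ie_j)=z^{ki+j}$ for $0\le j<k$. Define $J'$ in the same way. We rescale the $e_n$ so that all $Je_n$ are monic. This is the usual gauge freedom of conjugation by a diagonal matrix.

\paragraph{The 2--Toda evolution.}
Multiplication by $z$ defines, through $J$, an operator $L$ on $M_+$. Through $J'$ and transposition it defines an operator $\overline L$ on $M_-$. These are Lax matrices satisfying $X^a=\iota(a)(L)=\iota'(a)(\overline L)$. The solution of the hierarchy with initial values $L,\overline L$ is obtained from the factorization problem of \cite{T}. It asks for $e_n(\bt,\bs)\in M[[\bt,\bs]]$ such that
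\begin{align}
\e^{-\xi(L;\bt)}e_n(\bt,\bs)&=e_n+(\text{lower indices})&&\text{in }M_+[[\bt,\bs]],\label{f1}\\
\e^{\xi(\overline L;\bs)}e_n(\bt,\bs)&=h_n(\bt,\bs)\,e_n+(\text{higher indices})&&\text{in }M_-[[\bt,\bs]].\label{f2}
\end{align}
At each weight, \eqref{f1} determines the components of index at least $n$, and \eqref{f2} determines the others. So the solution exists and is unique, with $h_n(0,0)=1$. By induction, its terms of weight $N$ involve only indices in $[n-N,n+N]$.

The $h_n$, $n\in\Z$, are the Toda fields, that is, the ratios of consecutive tau functions up to constants. We call $(h_n)$ the \emph{Krichever--Novikov solution} of the framed ring.

\begin{theorem}\label{thmKN}
Take a framed Krichever--Novikov ring of type $(k,l)$ on $(\CC,\infty)$ and any $n_1\in\Z$. There are a moment datum of type $(k,l)$ on $(\CC,\infty)$ and an integer $\nu$ such that $n+\nu$ is normal for all $n\ge n_1$, and the following hold.\\
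{\bf [1]} For $0\ne a\in\A$, $n\ge n_1+l\,d(a)$ and $m\ge n_1$,
\begin{equation}\label{main}
X^a_{nm}=\frac{\Delta_{m+\nu}}{\Delta_{m+\nu+1}}\,\la aP_{n+\nu},Q_{m+\nu}\ra\,\Big|_{\bt=\bs=0}.
\end{equation}
{\bf [2]} For each $n\ge n_1$ there is a constant $\kappa_n\ne0$ such that
\[
\kappa_nh_n(\bt,\bs)\equiv\frac{\Delta_{n+\nu+1}(\bt,\bs)}{\Delta_{n+\nu}(\bt,\bs)}\qquad\text{modulo terms of weight greater than }n-n_1 .
\]
{\bf [3]} If $\CC$ is smooth and $k=l=1$, the datum can be chosen regular. It is then given by two non-special divisors and a measure, as in Proposition \ref{propsmooth}, and the ratio in {\rm[2]} is $\tau_{n+\nu+1}/\tau_{n+\nu}$.
\end{theorem}
Since $n_1$ is arbitrary, one datum gives a finite set of generators of the ring on any prescribed half-line, and the solution there to any prescribed order. Proposition \ref{proprec} is the converse of [1].

\medskip
\Proof \emph{Step 1: a quotient of $M$.} Choose $u_1,\dots,u_l\in M$ involving only indices less than $n_1$, with $\low u_1,\dots,\low u_l$ consecutive. One possible choice is $u_j=e_{n_1-j}$. These vectors form a $K_\infty$-basis of $M_-$. Regard $M$ as a subspace of both $M_+$ and $M_-$, and let $\Gamma:M_-\to M_+$ be the $K_\infty$-linear map with $\Gamma u_j=u_j$. We claim that
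\begin{equation}\label{small}
\low y\ge n_1\quad\Longrightarrow\quad\deg\Gamma y<n_1 .
\end{equation}
Write $y=\sum c_ju_j$ in $M_-$. The non-zero terms have lowest indices that are distinct modulo $l$, so $\low y=\min_j(\low u_j-l\,d(c_j))$. If $\low y\ge n_1$, then $d(c_j)<0$ for all these terms. In $M_+$ each $c_ju_j$ then has degree less than $\deg u_j<n_1$. This proves \eqref{small}.

Define an $\A$-linear map
\[
\pi:M\to M_+,\quad\pi(y)=y-\Gamma y,\qquad V=\pi(M),\qquad\N=\ker\pi .
\]
By \eqref{small}, if $y\in M$ is non-zero and $\low y\ge n_1$, then $\pi(y)$ has the same leading term as $y$. In particular
\begin{equation}\label{lead}
\pi(e_n)=e_n+(\text{lower indices}),\qquad n\ge n_1 .
\end{equation}

\emph{Step 2: the dual module.} Let $I$ be the set of integers that are not the lowest index of a non-zero element of $\N$. By Step 1, $I$ contains every $n\ge n_1$. Moreover $I$ is bounded below, because $\N$ contains each $\A u_j$ and $d$ takes all large values on $\A$.

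If $m\notin I$, then $e_m$ is congruent modulo $\N$ to a combination of vectors of higher index. The complement of $I$ is bounded above, so finitely many such reductions express $e_m$ through the $e_i$ with $i\in I$, $i>m$. No non-zero combination of the $e_i$, $i\in I$, lies in $\N$. Hence
\[
M=\N\oplus\bigoplus_{i\in I}\C e_i .
\]
For $i\in I$ let $\eta_i$ be the linear form on $M$ that vanishes on $\N$ and has $\eta_i(e_j)=\delta_{ij}$ for $j\in I$. The reduction just described shows that $\eta_i(e_m)=0$ for all $m>i$. Thus $\eta_i\in M^*$ has degree $i$. Since $I$ is bounded below, the $\eta_i$ form a basis of the $\A$-module
\[
V'=\{\eta\in M^*:\ \eta(\N)=0\}.
\]
The formula $\la\pi(y),\eta\ra=\eta(y)$ defines a pairing of $V$ with $V'$, and $\la av,\eta\ra=\la v,a\eta\ra$ for $a\in\A$.

\emph{Step 3: normality and the proof of} [1]. Let $n\ge n_1$. The space $V'_{<n}$ is spanned by the $\eta_i$ with $i\in I$, $i<n$. Its dimension is $n+\nu$, with $\nu$ independent of $n$. It is the full annihilator, in the algebraic dual of $V$, of the span of the $\pi(e_m)$ with $m\ge n$. On the other hand, \eqref{lead} gives
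\[
V=V_{<n}\oplus\bigoplus_{m\ge n}\C\,\pi(e_m).
\]
So the pairing of $V_{<n}$ with $V'_{<n}$ is perfect, and $\dim V_{<n}=n+\nu$.

It follows that $W=z^\nu J(V)$ and $W'=z^\nu J'(V')$ are Sato spaces. With the transported pairing they form a datum of type $(k,l)$ in which $n+\nu$ is normal. The element $z^\nu J\pi(e_n)$ is monic of degree $n+\nu$ and orthogonal to $W'_{<n+\nu}$. Therefore
\[
P_{n+\nu}\big|_{\bt=\bs=0}=z^\nu J\pi(e_n),\qquad n\ge n_1 .
\]
For $n\ge n_1+l\,d(a)$, the relation $ae_n=\sum X^a_{nm}e_m$ involves only indices $m\ge n_1$. Applying $z^\nu J\pi$ to it and pairing with $Q_{m+\nu}$ gives \eqref{main}.

\emph{Step 4: proof of} [2]. Let $N=n-n_1$, and let $\equiv$ denote equality modulo weight greater than $N$. Put
\[
\phi=z^\nu J\pi\big(e_n(\bt,\bs)\big)\in W[[\bt,\bs]] .
\]
The terms of $e_n(\bt,\bs)$ of weight at most $N$ have lowest index at least $n_1$. By \eqref{small}, their images under $\Gamma$ have degree less than $n_1$. Up to weight $N$, the operator $\e^{-\xi(L;\bt)}$ raises degrees by at most $N$, so these images contribute only in degrees less than $n$. Hence \eqref{f1} gives
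\[
\e^{-\xi(z;\bt)}\phi\equiv z^{n+\nu}+\OO(z^{n+\nu-1}).
\]
By Lemma \ref{lemspan}, $\phi\equiv\zeta_{n+\nu}+\sum_{i<n+\nu}c_i(\bt,\bs)\zeta_i$.

Define $\theta_j\in M^*[[\bs]]$ by $z^\nu J'\theta_j=\e^{-\xi(z;\bs)}\zeta'_j(\bs)$. By the definitions of $\overline L$ and of the pairing,
\[
\la\phi,\zeta'_j\ra=\theta_j\big(\e^{\xi(\overline L;\bs)}e_n(\bt,\bs)\big).
\]
Recall that $n+\nu$ is stable for $W'$. For $j<n+\nu$ the series $\theta_j$ therefore has degree less than $n$, and the right side vanishes by \eqref{f2}. Since $\Delta_{n+\nu}$ is invertible, $\phi\equiv P_{n+\nu}$. For $j=n+\nu$ we have $\theta_j=\kappa_ne_n^*+(\text{lower indices})$ with a constant $\kappa_n\ne0$, and the right side equals $\kappa_nh_n$. Comparison with \eqref{norm} proves [2].

\emph{Step 5: proof of} [3]. We use the freedom in the choice of $u=u_1$. Now $\A$ is a Dedekind domain, and $M$ is the module of sections of a rank two bundle on $\CC\setminus\{\infty\}$. Write $\Lambda^2M\cong H^0(\CC\setminus\{\infty\},\OO(\E))$. Adding a multiple of $\infty$ to $\E$, we may assume $\deg\E=2g-1$, so that $h^0(\E)=g$. A general effective divisor $\D$ of degree $g$ avoids $\infty$, is non-special, and satisfies
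\begin{equation}\label{generic}
h^0(\E-\D)=0 .
\end{equation}
Let $\mathfrak a\subset\A$ be the ideal of $\D$, so that $\mathfrak a^{-1}=W_\D$. Pick a non-constant $x\in\mathfrak a$, and let $S$ be the span of $2d(x)$ consecutive vectors $e_j$. Take their indices so negative that $S+xS$ involves only indices less than $n_1$. We have $M=\C[x]S=S\oplus xM$ and $xM\subset\mathfrak aM$. Hence the finite-dimensional space $U=(S\cap\mathfrak aM)+xS$ generates the module $\mathfrak aM$.

The elements of $U$ that vanish at a given point, as sections of the rank two bundle $\mathfrak aM$, form a subspace of codimension two. The curve has dimension one, so a general $u\in U$ vanishes nowhere (this is Serre's standard argument). Use this $u$ in Step 1.

Then $\mathfrak aM/\A u$ is invertible, and so is $M/W_\D u\cong\Lambda^2M\otimes\mathfrak a$. The non-zero map $\pi$ factors through this rank one module and takes values in a torsion-free module, so it is injective on it. Therefore
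\[
\N=W_\D\,u,\qquad V\cong H^0\big(\CC\setminus\{\infty\},\OO(\E-\D)\big).
\]
Since $\D$ is non-special, $d$ takes exactly the values $0,1,2,\dots$ on $W_\D\setminus\{0\}$. So $I$, which is the set of degrees of $V'$, is the half-line of integers greater than $\low u$.

By \eqref{generic} and Riemann--Roch, $h^0(\E-\D+j\infty)=\max(j,0)$. Thus the pole orders at $\infty$ of the module isomorphic to $V$ fill a half-line. An $\A$-linear embedding of a fractional ideal into $M_+$ has the form $f\mapsto fy_0$, so the degrees of $V$ fill a half-line too. Hence $W$ and $W'$ are regular. \QED

\subsection{Pad\'e approximants as eigenfunctions}
Take a datum as in Proposition \ref{propsmooth}, with $w_0=w_0'=1$ and $\bt=\bs=0$, and suppose that all $n\ge n_*$ are normal. Let $\mathbf C(p,q)$ be the Cauchy kernel of the divisor $\D'$ \cite[Sec.~2]{B}. It is a differential in $p$. As a function of $q$ it has poles bounded by $\D'+p$ and a zero at $\infty$. Near $p=\infty$ it expands as $\sum_{j\ge0}\omega_j(q)z(p)^{-j-1}\dd z(p)$, where $\omega_j\in W_{\D'}$ and $d(\omega_j)=j$. Following \cite{B}, the Pad\'e numerator belonging to $P_n$ is
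\[
\mathfrak N_n(p)=\int_{q\in\gamma}\big(P_n(p)-P_n(q)\big)\mathbf C(p,q)\,\dd\mu(q).
\]

\begin{proposition}\label{propPade}
The sequences $P_n(p)$ and $\mathfrak N_n(p)$ both satisfy all the recurrences \eqref{Y}. They are linearly independent for all but finitely many $p$.
\end{proposition}
\Proof By \eqref{Y},
\[
\sum_mY^a_{nm}\mathfrak N_m(p)-a(p)\mathfrak N_n(p)=\int_\gamma P_n(q)\,\big(a(p)-a(q)\big)\mathbf C(p,q)\,\dd\mu(q).
\]
As a function of $q$, the factor multiplying $P_n$ lies in $W'_{<d(a)}$. Since $n\ge d(a)$, the integral vanishes.

The integrand defining $\mathfrak N_n$ ranges over a finite-dimensional space of functions of $q$, so we may expand it termwise at $p=\infty$. With the formal Weyl differential $\mathcal W=\sum_j\la1,\omega_j\ra z^{-j-1}\dd z$, we get
\[
P_n\mathcal W-\mathfrak N_n=\sum_{j\ge n}\la P_n,\omega_j\ra z^{-j-1}\dd z,\qquad\la P_n,\omega_n\ra\ne0 .
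\]
Thus $\mathcal W-\mathfrak N_n/P_n$ has exact order $z^{-2n-1}\dd z$. Consecutive approximants are therefore distinct, and $P_n\mathfrak N_{n+1}-P_{n+1}\mathfrak N_n$ is a non-zero meromorphic differential. \QED

\subsection{Example: hyperelliptic curves}
Let $\CC$ be the smooth curve $y^2=F(x)$, with $F$ monic of degree $2g+1$, and let $z=x^{1/2}$. For $\D=\sum_{i=1}^g(x_i,y_i)$ with distinct $x_i$, let $G$ be the polynomial of degree less than $g$ with $G(x_i)=y_i$. A monic basis of $W_\D$ is
\[
w_{2j}=x^j,\qquad w_{2j+1}=x^j\,\frac{y+G(x)}{\prod_i(x-x_i)} .
\]
Define $w'_j$ from a second such divisor $\D'$. Let $\mu$ be any linear functional on $W_{\D+\D'}$, and put $\mu_{ij}=\mu(w_iw'_j)$. The values of $\mu$ on a basis ordered by degree are free parameters. The value in degree $2n$ enters $\Delta_{n+1}$ linearly, with coefficient $\Delta_n$. So all the determinants are non-zero as long as one value is avoided in each non-negative even degree.

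Formula \eqref{Y} then gives a five-diagonal operator $Y^x$ and a $(4g+3)$-diagonal operator $Y^y$. Away from the first rows they commute and satisfy $(Y^y)^2=F(Y^x)$. These are pairs of the kind studied in \cite{MM}. Conversely, take any such pair on $\Z$ with nowhere vanishing extreme diagonals. By Theorem \ref{thmKN}, on each half-line it is given up to gauge by \eqref{Y}, for some non-special $\D,\D'$ and some $\mu$.

\paragraph{Some remarks.}
When $\D=\D'$ the pairing is symmetric, and the operators \eqref{Y} are diagonally conjugate to symmetric ones. This is why we allow two divisors.

The moments are not the functional parameters of \cite{KN}. They play the role that ordinary moments play for a Jacobi matrix, and in terms of them no Tyurin recursion has to be solved.

The datum in Theorem \ref{thmKN} depends on $n_1$. This cannot be avoided, since the determinant at site $n$ has size $n+\nu$. We make no claim about convergence in the times, positivity of the measure, or rings with several points at infinity.

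\appendix
\section{Proofs}
\subsection{Proof of Proposition \ref{propsmooth}}\label{appsmooth}
The listed objects are regular data by Riemann--Roch. Conversely, for $k=1$ the embedding $\iota$ extends to an isomorphism of the completed function field with $H$. It is therefore the expansion in a formal coordinate. The submodule $\A w_0$ has finite codimension in $W$, so $w_0^{-1}W$ is a fractional ideal containing $\A$. Hence it equals $W_\D$ for an effective divisor $\D$ away from $\infty$. Regularity says that $h^0(\D+n\infty)=n+1$ for $n\ge-1$, so $\D$ is non-special of degree $g$. The same applies to $W'$.

These modules are invertible, so $W_\D\otimes_\A W_{\D'}\cong W_{\D+\D'}$. The pairing is thus a linear functional on $W_{\D+\D'}$. To represent it by a measure we use Eidelheit's theorem \cite[Thm.~26.27]{MV}, in the following form. Let $\mathcal F$ be a space of continuous functionals on a Fr\'echet space, of countable dimension. Suppose that, for each continuous seminorm, the elements of $\mathcal F$ continuous for it form a finite-dimensional space. Then every linear form on $\mathcal F$ is evaluation at some vector.

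Let $v$ be a holomorphic coordinate vanishing at $\infty$, and let $\gamma=\{0\le v\le v_0\}$ avoid $\D+\D'$. Take the Fr\'echet space of smooth functions $\rho$ on $\gamma$ that are flat at both ends. Embed $W_{\D+\D'}$ in its dual by $\phi\mapsto\int\phi\rho\,\dd v$. Fix a non-zero bump function $\chi\ge0$ supported in $(0,1)$. The functions $\epsilon^N\chi(v/\epsilon)$ stay bounded in $C^N$ as $\epsilon\to0$, and their integrals against $\phi$ have exact order $\epsilon^{N+1-d(\phi)}$. So $\phi$ can be continuous for the $C^N$ norm only if $d(\phi)\le N+1$. Such $\phi$ form a finite-dimensional space, and the theorem provides $\dd\mu=\rho\,\dd v$. \QED

\subsection{Proof of Proposition \ref{propshift}}\label{appshift}
We first treat one functional $\ell:W\to\C$, with $q=\ell(\psi)$. Let $x$ be a second spectral variable. Since $\e^{\xi(x;\bt-[z^{-1}])}=\e^{\xi(x;\bt)}(1-x/z)$, the series
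\[
\psi(x;\bt-[z^{-1}])+z^{-1}\pa\psi(x;\bt)
\]
has the form $\e^{\xi(x;\bt)}\OO(x^0)$. Its Taylor coefficients in $\bt$ and $z^{-1}$ lie in $W$. By Lemma \ref{lemspan} it equals $c(\bt,z)\psi(x;\bt)$. After division by $\e^{\xi(x;\bt)}$ all terms lie in $x\,\C[[\bt,x^{-1},z^{-1}]]$, so we may put $x=z$. The first term then vanishes, which gives $c=z^{-1}\pa\psi(z;\bt)/\psi(z;\bt)$. Applying $\ell$ in the variable $x$, we obtain
\begin{equation}\label{onestep}
q(\bt-[z^{-1}])\,\psi=z^{-1}\big(q\,\pa\psi-\psi\,\pa q\big).
\end{equation}

Each coefficient of \eqref{shiftminus} and \eqref{shiftplus} is a polynomial identity in finitely many of the values $\ell_j(w_i)$. It therefore suffices to treat complex-valued functionals with $\det[\ell_j(w_i)]_{i,j<m}\ne0$ for all $m\le n$.

Put $W_m=\bigcap_{j<m}\ker\ell_j$ and $T_m=\tau_W\operatorname{Wr}(q_0,\dots,q_{m-1})$, with the Wronskian taken in $t_1$. Then $W=W_m\oplus W_{<m}$, so $z^{-m}W_m$ is regular. Its Baker--Akhiezer function is
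\[
\psi_m=z^{-m}\,\frac{\operatorname{Wr}(q_0,\dots,q_{m-1},\psi)}{\operatorname{Wr}(q_0,\dots,q_{m-1})},
\]
because this series lies in $z^{-m}W_m[[\bt]]$ and is $\e^\xi(1+\OO(z^{-1}))$.

Apply \eqref{onestep} to the space $z^{-m}W_m$ and the functional $\phi\mapsto\ell_m(z^m\phi)$, for which $q=T_{m+1}/T_m$. The right side divided by $q$ lies in $z^{-m-1}W_{m+1}[[\bt]]$ and is $\e^\xi(1+\OO(z^{-1}))$, so it equals $\psi_{m+1}$. By induction,
\[
\psi_m=\e^{\xi}\,T_m(\bt-[z^{-1}])/T_m(\bt).
\]
For $m=n$ this is \eqref{shiftminus}.

By (S1), $T=T_n$ is a constant multiple of the tau function of $z^{-n}W_n$. By (S2), the left side of \eqref{shiftplus} vanishes for $\phi\in W_n$, and so does the right side. Both sides extend $\C[[\bt]]$-linearly to $W[[\bt]]$. Since the Wronskian is invertible, this module is generated by $W_n[[\bt]]$ and the $\pa^i\psi$ with $i<n$. For $\phi=\pa^i\psi$, both sides equal $0$ if $i<n-1$ and $T$ if $i=n-1$. This proves \eqref{shiftplus}. \QED

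\end{document}
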